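\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ebox}{\hfill$\square$\smallskip}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\DD}{\mathscr{D}}

\begin{document}

\title[Geodesics in pseudo-Riemannian metrics with symmetries]
{A short proof of Remizov's theorem on geodesics in pseudo-Riemannian metrics with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional metrics, of any signature, whose coefficients do not depend on one of the coordinates. By a theorem of Remizov, a geodesic that starts on a horizontal line, where the metric may be singular, either turns back, or tends to a horizontal geodesic, or leaves the domain, and one coefficient of the metric decides which. We derive the theorem from a single observation: in a suitable phase plane, the geodesic fills a connected component of an explicit curve. We also give an elementary proof of Remizov's local description of geodesics that enter a parabolic point in the isotropic direction.
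\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with geodesics in two-dimensional metrics that may degenerate or be discontinuous along a curve. A typical example is the metric induced on a surface of revolution in Minkowski space, which changes its signature on certain parallels. One wants to know whether a geodesic that starts on such a parallel comes back to it.

For metrics invariant under translations, Remizov answered this question in the main theorem of \cite{Rem} (Theorem~3.1 there). He works with unparametrized geodesics, which satisfy a first-order implicit differential equation. That equation has singular solutions which are not geodesics. His proof therefore classifies the singular solutions, applies the smooth normal form of the Clairaut fold \cite{DIIS}, and adds an estimate showing that the geodesic gets near the fold.

The alternative between turning back and approaching a geodesic parallel is classical for surfaces of revolution in Euclidean space, where it comes from Clairaut's relation; see e.g. \cite{Bishop, Carmo}, and \cite{Jantzen} for a treatment by an effective potential. Lorentzian versions of the relation and of the alternative can be found in \cite{KhT} and \cite[Section~4.1]{Mehidi}, respectively. The usual argument follows the geodesic in time. One shows in turn that it cannot stop below the extreme parallel, that it reaches this parallel only when the parallel is not a geodesic, and that it then descends all the way.

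We replace these steps by one. The height of the geodesic and its derivative trace out a whole connected component of the regular part of a curve $v^2=U(y)$, and the three cases of the theorem are read from this curve. No normal forms, singular solutions, or estimates of lengths and times are needed. The signature of the metric and the type of the geodesic play no role. The two tools, Clairaut's integral and phase curves of a system with one degree of freedom \cite[\S\,12]{Arnold}, are classical, and we claim only the resulting proof. It also shows that the first half of Assumption~3.2 in \cite{Rem} always holds, and it gives an exact condition in place of the second half.

\medskip

Section~\ref{Prelim} contains the definitions and a lemma on phase curves. The main theorem is proved in Section~\ref{Global}.

Section~\ref{Local} is an independent supplement on metrics without symmetry. It treats the semicubic form and the natural parametrization of geodesics at a transverse parabolic point (Theorems~2.2 and~2.3 of \cite{Rem}). These results were obtained from smooth normal forms of vector fields with non-isolated singular points; see \cite{GR, Rem-Pseudo} and the survey \cite{PR}. We use a change of time, in the manner of Sundman and Levi-Civita, after which the point of entry is not singular at all. Rescaling the geodesic field is a known device in this subject. For earlier work on geodesics at degenerate points in any dimension, including the smooth geodesic that crosses the degeneracy set, see Larsen \cite{Larsen} and Kossowski and Kriele \cite{KK}.

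Beyond calculus, our proofs use only the basic theorems on existence, uniqueness, continuation and smooth dependence for ordinary differential equations.

\section{Geodesics and phase curves}\label{Prelim}

Consider a metric with smooth coefficients,
\begin{equation}\label{metric}
ds^2=a\,dx^2+2b\,dx\,dy+c\,dy^2, \qquad \Delta=ac-b^2 .
\end{equation}
In the domain $\Delta\ne0$, a {\it geodesic} is a non-constant solution of the Euler--Lagrange equations with the Lagrangian
$$
L=a\dot x^2+2b\dot x\dot y+c\dot y^2 .
$$
Its parameter $t$, defined up to affine changes, is called {\it natural}. Since $L$ is quadratic in the velocity, it equals the energy, and so it has a constant value $E$ on each geodesic. The geodesic is {\it isotropic} if $E=0$.

By a {\it trajectory} of a vector field we mean the image of an inextendible solution.

\begin{lemma}\label{L1}
Let $U$ be a smooth function on an open interval $I$. Let $C\subset I\times\bR$ be the set $v^2=U(y)$ with the points where $v=U'(y)=0$ removed. Then every trajectory of the system
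\begin{equation}\label{phase}
\dot y=v,\qquad \dot v=\tfrac12U'(y)
\end{equation}
that meets $C$ is a connected component of $C$.
\end{lemma}

{\bf Proof}.
The function $v^2-U(y)$ is a first integral of \eqref{phase}, and its critical points are exactly the equilibria. Hence $C$ is a smooth curve and a disjoint union of non-constant trajectories. Each of them is connected, and it is open in $C$ because its velocity does not vanish. So they are the components of $C$.
\ebox

\section{Global properties of geodesics}\label{Global}

Let the coefficients of \eqref{metric} depend on $y$ only, and let a prime denote $d/dy$. Fix a point $q_0=(x_0,y_0)$ and an interval $I=(y_0,\omega^+)$, where $\omega^+\le+\infty$. We work in the strip $\Omega^+=\bR\times I$. A strip $\omega^-<y<y_0$ is reduced to this case by the change $y\to-y$.

\begin{assum}\label{A1}
On $I$, the functions $a,b,c$ are smooth, $a\neq0$, and $\Delta\neq0$. Nothing is required at the ends of $I$.
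\end{assum}

\subsection{Reduction to one degree of freedom}

The Euler--Lagrange equations are
\begin{equation}\label{EL}
2(a\ddot x+b\ddot y)=-2a'\dot x\dot y-2b'\dot y^2,
\qquad
2(b\ddot x+c\ddot y)=a'\dot x^2-c'\dot y^2 .
\end{equation}
The first of them says that $J=a\dot x+b\dot y$ is constant. This is Clairaut's integral.

\begin{lemma}\label{L2}
Put $U=(Ea-J^2)/\Delta$. The geodesics in $\Omega^+$ with the constants $E,J$ are exactly the non-constant solutions of
\begin{equation}\label{reduced}
\dot x=\frac{J-b\dot y}{a},\qquad \dot y^2=U(y),\qquad \ddot y=\tfrac12U'(y).
\end{equation}
\end{lemma}

{\bf Proof}.
We have $aL=(a\dot x+b\dot y)^2+\Delta\dot y^2$. Thus the first two equations in \eqref{reduced} mean that $a\dot x+b\dot y=J$ and $L=E$. Suppose they hold. Then so does the first equation in \eqref{EL}. Subtracting $b$ times it from $a$ times the second, we see that the second is equivalent to
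$$
2\Delta\ddot y=a'L-\Delta'\dot y^2 .
$$
The right-hand side equals $(\Delta U)'-\Delta'U=\Delta U'$.
\ebox

By \eqref{reduced}, the constants $E$ and $J$ of a geodesic cannot both vanish. We can therefore put
$$
h^2=J^2/E\in\bR\cup\{\infty\}.
$$
In terms of $p=dy/dx$, this is the constant $(a+bp)^2/(a+2bp+cp^2)$ of \cite{Rem}; it may be negative. The zeros of $U$ are the roots of the equation $a(y)=h^2$. If there is such a root, then $E\neq0$, $J\ne0$, and $U'=Ea'/\Delta$ at the root.

\subsection{The main theorem}

Let $\gamma\colon(t_-,t_+)\to\Omega^+$ be a geodesic {\it outgoing from} $q_0$. This means that $\gamma$ is inextendible in $\Omega^+$ and $\gamma(t)\to q_0$ as $t\to t_-$. The ends $t_\pm$ may be infinite. As in \cite{Rem}, a geodesic is not followed after it has left the strip. We say that $\gamma$ {\it returns} if it tends to a point of the line $y=y_0$ as $t\to t_+$. Put
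$$
y^+=\inf\{y\in I\colon a(y)=h^2\},
$$
with $y^+=\omega^+$ if there are no roots.

\begin{theorem}\label{main}
Under Assumption~\ref{A1}, we have $y^+>y_0$, and there are three cases.

1. If $y^+<\omega^+$ and $a'(y^+)\ne0$, then $y$ strictly increases along $\gamma$ from $y_0$ to $y^+$, attains this value, and strictly decreases back to $y_0$. The geodesic returns if the integral
\begin{equation}\label{drift}
\int_{y_0}\frac{b(y)}{a(y)}\,dy
\end{equation}
converges at $y_0$. Otherwise it has the line $y=y_0$ as an asymptote.

2. If $y^+<\omega^+$ and $a'(y^+)=0$, then $y$ strictly increases along the whole of $\gamma$. The line $y=y^+$ is an asymptote of $\gamma$ and is itself a geodesic.

3. If $y^+=\omega^+$, then $y$ strictly increases from $y_0$ to $\omega^+$, so that $\gamma$ leaves the strip through its upper end.

In particular, suppose that no geodesic has the asymptote $y=y_0$ (as is assumed in \cite{Rem}), or that \eqref{drift} converges. Then $\gamma$ returns if and only if $y^+<\omega^+$ and $a'(y^+)\neq0$.
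\end{theorem}

{\bf Proof}.
By Lemma~\ref{L2}, the point $(y,v)=(y,\dot y)$ moves according to \eqref{phase} on the set $v^2=U(y)$. It describes a whole trajectory $T$, since any extension of $y(t)$ would extend $\gamma$ by integration of the formula for $\dot x$.

The geodesic starts at the height $y_0$ and lies above it, so $\dot y>0$ at some point. Let $(l,r)\subset I$ be the largest interval that contains the height of this point and on which $U>0$. Over $(l,r)$, the curve $C$ consists of two arcs
$$
C_\pm\colon\ v=\pm\sqrt{U(y)} .
$$
By Lemma~\ref{L1}, $T$ is the component of $C$ containing $C_+$.

Let $z$ be an end of $(l,r)$ that belongs to $I$, so that $U(z)=0$. If $a'(z)=0$, then $C$ has no point over $z$. If $a'(z)\ne0$, then the point $(z,0)\in C$ joins the two arcs, and $C$ has no points just beyond $z$, because $U$ changes sign. In either case $T$ does not pass beyond $z$. Since $y(t)\to y_0$ as $t\to t_-$, we get $l=y_0$, and hence $r=y^+>y_0$. Consequently,
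$$
T=C_+\cup\{(y^+,0)\}\cup C_-\ \text{ in case 1},\qquad T=C_+\ \text{ in cases 2 and 3}.
$$
The point $(y,\dot y)$ runs through the whole simple arc $T$ without stopping, with $y$ increasing on $C_+$ and decreasing on $C_-$. This proves all the assertions about the $y$-coordinate. It remains to look at the $x$-coordinate in cases 1 and~2.

In case 1, write the ascending and descending parts of $\gamma$ as graphs $x=x_\pm(y)$. By \eqref{reduced},
\begin{equation}\label{branches}
x_\pm'=-\frac ba\pm\frac{J}{a\sqrt U}.
\end{equation}
Let $y\to y_0$. Then $x_+\to x_0$ and $x_+-x_-$ is monotone, so $x_-$ has a finite or infinite limit. As $(x_++x_-)'=-2b/a$, the limit is finite exactly when \eqref{drift} converges.

In case 2, $U(y^+)=U'(y^+)=0$. By Lemma~\ref{L2}, the line $y=y^+$ with $\dot x=J/a(y^+)\ne0$ is a geodesic. Along $\gamma$, the point $(y,\dot y)$ tends to the point $(y^+,0)$ of the phase space, so $t_+=+\infty$. Also $\dot x\to J/a(y^+)$, whence $|x|\to\infty$.
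\ebox

\begin{remark}
The integral \eqref{drift} converges if $b\equiv0$, as it is for the Klein type and Grushin type metrics of \cite{Rem}. It also converges if $a,b$ are continuous at $y_0$ and $a(y_0)\neq0$, for instance on a line of transverse parabolic points. In these cases nothing has to be checked about other geodesics.
\end{remark}

\subsection{Two examples}\leavevmode

{\bf Example 2.1.}
Up to a constant factor, the equatorial belt of the round sphere in Minkowski space has the metric $(1+\sin y)\,dx^2-\sin y\,dy^2$, $0<y<\pi$; see \cite{Rem}. A geodesic outgoing from the parallel $y=0$ returns if $1<h^2<2$, and it tends to the equator $y=\pi/2$ if $h^2=2$. For any other $h^2$ the equation $a(y)=h^2$ has no roots, and the geodesic crosses the belt.
\ebox

{\bf Example 2.2.}
Some condition at $y_0$ is necessary in the last assertion of Theorem~\ref{main}. Take
$$
ds^2=(2-y)\Bigl(\Bigl(dx+\frac{dy}{y}\Bigr)^2+\frac{dy^2}{y^2}\Bigr),\qquad 0<y<2,
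$$
and $E=J=1$. Then $y^+=1$, $a'(y^+)\neq0$, and \eqref{branches} reads $x_\pm'=\bigl(-1\pm(1-y)^{-1/2}\bigr)/y$. The ascending part starts at a finite point of the $x$-axis, while the descending part has this axis as an asymptote.
\ebox

\section{Local properties at parabolic points}\label{Local}

Now the coefficients of \eqref{metric} are arbitrary smooth functions of $x$ and $y$.

\begin{defin}
A point $q_0$ of the set $\DD\colon\Delta=0$ is a transverse parabolic point if $d\Delta(q_0)\ne0$ and the kernel of the metric at $q_0$ (the isotropic direction) is transversal to $\DD$.
\end{defin}

Put the origin at such a point and take $-\Delta$ as the coordinate $y$. By transversality $a(0)\ne0$. Changing the sign of the metric if necessary, we assume $a>0$. The field $\partial_y-(b/a)\partial_x$ is orthogonal to the horizontal lines. Replace $x$ by the first integral of this field that equals $x$ on $\DD$. The metric becomes
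\begin{equation}\label{diag}
ds^2=a\,dx^2+c\,dy^2,\qquad c=-ye,
\end{equation}
with smooth positive functions $a(x,y)$ and $e(x,y)$. Let $\Gamma_0$ be the family of germs of geodesics that lie in $y>0$ or $y<0$ and tend to $q_0$ in the isotropic direction, that is, with $dx/dy\to0$.

\begin{theorem}\label{local}
There are smooth coordinates centered at $q_0$ in which $\DD$ is the $x$-axis, the side $y>0$ is Lorentzian, the side $y<0$ is Riemannian, and the following holds. For every $\alpha\ge0$ and each choice of sign, there is a curve
\begin{equation}\label{cusp}
x=\alpha t\,X(t^{1/3}),\qquad y=t^{2/3}\,Y(t^{1/3}),\qquad X(0)=1,\quad Y(0)=\pm1,
\end{equation}
with smooth $X,Y$, whose halves $t>0$ and $t<0$ are naturally parametrized geodesics of $\Gamma_0$. Up to an affine change of $t$, every geodesic of $\Gamma_0$ is one of these halves. In particular, it reaches $q_0$ in finite time.
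\end{theorem}

{\bf Proof}.
In the coordinates \eqref{diag}, put $u=\dot x$, $\eta=c\dot y$, and $w=E-au^2$. On a geodesic with $L=E$ we have $w=c\dot y^2$. After the change of time $dt=c\,d\tau$, the Euler--Lagrange equations become
\begin{equation}\label{regular}
\frac{dx}{d\tau}=cu,\quad \frac{dy}{d\tau}=\eta,\quad
2\frac{d(au)}{d\tau}=ca_xu^2+c_xw,\quad
2\frac{d\eta}{d\tau}=ca_yu^2+c_yw .
\end{equation}
This system is smooth in $(x,y,u,\eta)$ and in the parameter $E$, even at $y=0$. It implies
\begin{equation}\label{w}
\frac{dw}{d\tau}=a_yu^2\eta-c_xuw,\qquad \frac{d}{d\tau}(\eta^2-cw)=0 .
\end{equation}
Off $\DD$, its non-constant solutions with $\eta^2=cw$ are exactly the geodesics with $L=E$.

{\bf Existence}.
Take the solution with $x=y=\eta=0$, $u=u_0$, and $w=w_0\ne0$ at $\tau=0$; these data fix $E$. It satisfies $\eta^2=cw$ by \eqref{w}. Writing $e_0=e(0)$, we find successively
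\begin{equation}\label{taylor}
y=-\frac{e_0w_0}{4}\tau^2+O(\tau^3),\qquad
t=\frac{e_0^2w_0}{12}\tau^3+O(\tau^4),\qquad
x=u_0t+O(\tau^4).
\end{equation}
So $s=t^{1/3}$ is a smooth local parameter, and $x,y$ are smooth functions of $s$ with
$$
x=u_0s^3+O(s^4),\qquad y=\kappa s^2+O(s^3),\qquad \kappa^3=-\frac{9w_0}{4e_0}.
$$
A scaling of $t$ replaces $(u_0,w_0)$ by $(\lambda u_0,\lambda^2w_0)$, $\lambda\neq0$. We may thus take $\kappa=\pm1$ and $u_0=\alpha\ge0$. For $\alpha>0$ this gives \eqref{cusp}.

{\bf Completeness of the list}.
Parametrize a geodesic of $\Gamma_0$ by $y$, and put $k=dx/dy$, so that $k\to0$. By \eqref{w},
\begin{equation}\label{linear}
\frac{dw}{dy}=\frac{a_y}{a}(E-w)-\frac{e_x}{e}\,kw .
\end{equation}
Along the geodesic, this is a linear equation with bounded coefficients. Hence $w=w_0+O(y)$ for some $w_0$.

Suppose $w_0=0$. Then $\dot y^2=w/c$ is bounded, so $u=k\dot y\to0$, and $E=w+au^2$ must be zero. Now \eqref{linear} is homogeneous, and $w_0=0$ forces $w\equiv0$. This contradicts $\dot y\ne0$.

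Thus $w_0\ne0$. Since $u^2=(E-w)/a$ converges and $u$ is continuous, $u$ has a limit $u_0$. Also $\eta^2=cw\to0$. The solution of \eqref{regular} therefore tends to $(0,0,u_0,0)$. It does so at a finite value of $\tau$, because $d\eta/d\tau\to-e_0w_0/2\ne0$. By uniqueness, it is a half of a solution constructed above.

{\bf The case $\alpha=0$}.
Let $q(\tau,E)$ be the $(x,y)$-component of the solution of \eqref{regular} that starts at $(0,0,0,0)$; here $w_0=E$. For $E=0$ this solution is constant, so $\sigma(E)=q(1,E)$ is defined and smooth near $E=0$. The system is invariant under the scaling
$$
(u,\eta,E,\tau)\to(\lambda u,\lambda\eta,\lambda^2E,\tau/\lambda).
$$
As in the construction of the exponential map, it follows that $q(\tau,E)=\sigma(\tau^2E)$. By \eqref{taylor}, the velocity of $\sigma$ at $E=0$ is $(0,-e_0/4)$. So both geodesics with $\alpha=0$ lie on one smooth curve $x=f(y)$, where $f(y)=O(y^2)$.

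Finally, replace $x$ by $x-f(y)$. This gives \eqref{cusp} for $\alpha=0$. For $\alpha>0$ it changes $x$ by a smooth term $O(s^4)$, which preserves the form \eqref{cusp}.
\ebox

\end{document}
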